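\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{{\rm L}}
\newcommand{\CC}{{\rm C}}
\newcommand{\Cb}{{\rm C}_{\rm b}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dx}{|\partial_x|}
\newcommand{\etal}{\eta_{\rm l}}
\newcommand{\etar}{\eta_{\rm r}}
\newcommand{\Esp}{\LL^\infty_{\rm loc}(\R_+,\LL^\infty(\R))}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the exponential stability\\ of Weertman traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of Josien's theorem that front-like solutions of a bistable equation driven by the half-Laplacian converge exponentially fast to a solution of the Weertman equation. The squeezing iteration is replaced by a single pair of barriers, whose center is steered by the solution and whose width obeys a closed scalar differential equation. The proof uses no strong comparison principle, no compactness of orbits and no spectral theory, and it gives an explicit rate.
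\end{abstract}

\section{Introduction}

\paragraph{Motivation}
A dislocation gliding at constant velocity in a crystal is modeled (see \cite{Rosakis}) by a profile $\eta\in\CC^2(\R)$ and a velocity $c\in\R$ that solve the Weertman equation
\begin{equation}\label{W}
-\dx\eta+c\eta'=F'(\eta)\quad\text{in }\R,\qquad \eta(-\infty)=\etal,\quad \eta(+\infty)=\etar.
\end{equation}
Here $\dx$ is the half-Laplacian, $\etal<\etar$, and the potential $F\in\CC^3(\R)$ is bistable:
\begin{equation}\label{Bistable}
F'(\etal)=F'(\etar)=0,\qquad F''(\etal)>0,\qquad F''(\etar)>0.
\end{equation}
Equation \eqref{W} says that $\eta(x-ct)$ is a traveling wave of
\begin{equation}\label{Wd}
\partial_tu+\dx u=-F'(u),\qquad u(0,\cdot)=u_0.
\end{equation}
Josien \cite{Josien} showed that this wave attracts all front-like solutions of \eqref{Wd} at an exponential rate, which justifies the numerical method of \cite{JPLL}. Our purpose is to prove this theorem more simply.

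\paragraph{Stability of bistable traveling waves}
For the Laplacian, global exponential stability is due to Fife and McLeod \cite{Fife}. They introduced barriers of the form $\eta(x-ct\pm l(t))\pm\delta(t)$, in which the vertical error $\delta$ decays at the price of an increase of the horizontal error $l$. These barriers do not close up, so a second argument is needed to obtain convergence. In \cite{Fife}, it rests on a Lyapunov functional and on spectral analysis.

Chen \cite{Chen} found an argument that only uses comparison, and that applies to nonlocal operators. At a given time, the solution is at some distance from one of the two barriers. By a quantitative strong comparison principle, that barrier can be moved inwards one unit of time later. New barriers are then built, and the procedure is iterated. This squeezing technique is the one used for fractional diffusion in \cite{Achleitner,Josien,Ma}.

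Gao and Liu \cite{GaoLiu} took another route for the sinusoidal potential, for which $c=0$, and for data lying between two translates of $\eta$. They combine compactness, a description of the $\omega$-limit set and a spectral gap. For the existence of increasing solutions to \eqref{W}, which is not our subject, see \cite{CabreSire,Gui}.

\paragraph{Main result}
Let $u_0\in\LL^\infty(\R)$. A function $u\in\Esp$ is called a weak solution to \eqref{Wd} when the identity
\begin{equation}\label{Weak}
\int_0^T\!\!\int_\R u\,(-\partial_t+\dx)\phi\,\dd x\,\dd t=\int_\R u_0\,\phi(0,\cdot)\,\dd x+\int_0^T\!\!\int_\R g\,\phi\,\dd x\,\dd t
\end{equation}
holds with $g=-F'(u)$, for every $T>0$ and $\phi\in\CC^1_{\rm c}([0,T),\CC^\infty_{\rm c}(\R))$. We write $\Cb^n(\R)$ for the space of $\CC^n$ functions that are bounded together with their first $n$ derivatives. The following is the main theorem of \cite{Josien}.

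\begin{theorem}\label{Th}
Let $F\in\CC^3(\R)$ satisfy \eqref{Bistable}, and let $\Delta_0>0$ satisfy
\begin{equation}\label{Wells}
F''>0\quad\text{on}\quad[\etal-\Delta_0,\etal+\Delta_0]\cup[\etar-\Delta_0,\etar+\Delta_0].
\end{equation}
Let $u_0\in\LL^\infty(\R)$ have values in $I:=[\etal-\Delta_0,\etar+\Delta_0]$, with
\begin{equation}\label{Front}
\limsup_{x\to-\infty}u_0(x)<\etal+\Delta_0\quad\text{and}\quad\liminf_{x\to+\infty}u_0(x)>\etar-\Delta_0.
\end{equation}
\begin{enumerate}
\item[(i)] There is exactly one weak solution $u$ to \eqref{Wd}, and
\begin{equation}\label{Reg}
u\in\CC\big((0,+\infty),\Cb^2(\R)\big)\cap\CC^1\big((0,+\infty),\Cb^0(\R)\big).
\end{equation}
\item[(ii)] We have $u(t,x)\in I$ for all $t>0$ and $x\in\R$.
\item[(iii)] If $(\eta,c)$ solves \eqref{W}, with $\eta\in\CC^2(\R)$ and $\eta'>0$, then there are $\kappa>0$, $K>0$ and $\xi\in\R$ such that
\begin{equation}\label{Cv}
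\|u(t,\cdot)-\eta(\cdot-ct+\xi)\|_{\LL^\infty(\R)}\leq K\ee^{-\kappa t}\qquad\text{for all }t\geq0.
\end{equation}
The rate $\kappa$ is determined by $F$, $\eta$ and $\Delta_0$ alone.
\end{enumerate}
\end{theorem}

In \cite{Josien}, it is also assumed in (iii) that $\eta'$ tends to $0$ at infinity. We do not need this assumption.

The idea of the proof is to trap $u$, once and for all, between the two functions
\[
\eta\big(x-X(t)\pm l(t)\big)\pm\delta(t),
\]
where the center $X$ is pulled towards the front of $u$ by a linear feedback. This feedback makes room for $l$ to decrease. It also adds a rank-one integral term, of the wrong sign, to the inequality satisfied by the gap between $u$ and each barrier. However, the kernel of this term is a multiple of $\eta'$, which decays as fast as the kernel of $\dx$. For a suitable gain, the added term is therefore absorbed by $\dx$, and the maximum principle still applies. The theorem then reduces to the decay of $l$, which solves a scalar equation that does not involve $u$.

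Several ingredients are borrowed. The shape of the barriers and Inequality \eqref{FM} come from \cite{Fife}. The decay bound \eqref{Decay} is known \cite{CabreSire,Gui}, and we reprove it under the present hypotheses. Tracking a front by a differential equation is the principle of the freezing method \cite{Beyn} and of the co-moving frame of \cite{JPLL}. Our feedback is a variant of the one that Stannat \cite{Stannat} combines with a coercivity inequality to prove local stability in $\LL^2$ (see \cite{Lang} for such inequalities in a nonlocal setting). Bounding a kernel from below by a rank-one kernel is Doeblin's device for Markov chains \cite[Ch.~16]{Meyn}. What we believe to be new is the observation that the feedback is compatible with the maximum principle, which gives global convergence in one step. This observation uses the long range of $\dx$, and the argument does not cover the Laplacian.

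\paragraph{Outline}
Section~\ref{SecNot} fixes the notations and establishes the maximum principle. Section~\ref{SecWave} contains two estimates on $\eta$. Assertions (i) and (ii) are proved in Section~\ref{SecExist}, by standard arguments that we write out for completeness. Assertion (iii) is proved in Section~\ref{SecConv}.

\section{Notations and a maximum principle}\label{SecNot}

\paragraph{Notations}
We write $u(t)$ for $u(t,\cdot)$, a dot for a time derivative, and $*$ for the convolution in $x$. By \eqref{Wells} and continuity, we can fix $\Delta'>\Delta>\Delta_0$ and $\beta>0$ such that $F''\geq\beta$ within distance $\Delta'$ of $\etal$ and of $\etar$. We set
\[
M:=\max\big\{|F''(v)|:\ \etal-\Delta\leq v\leq\etar+\Delta\big\}.
\]
These constants depend only on $F$ and $\Delta_0$.

\paragraph{The operator $\dx$}
For $v\in\CC^2(\R)$, we use the formula
\begin{equation}\label{DefDx}
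\dx v(x)=-\frac1\pi\int_0^{+\infty}\frac{v(x+y)-2v(x)+v(x-y)}{y^2}\,\dd y
\end{equation}
whenever the integral converges absolutely, as it does if $v$ is bounded. The operator $\dx$ is continuous from $\Cb^2(\R)$ to $\Cb^0(\R)$. If $\phi\in\CC_{\rm c}^\infty(\R)$, then $\dx\phi\in\LL^1(\R)$, and $\int v\,\dx\phi=\int\phi\,\dx v$ for $v\in\Cb^2(\R)$.

The Poisson kernels $K_t(x):=t/(\pi(t^2+x^2))$, $t>0$, are even probability densities and form a convolution semigroup. They satisfy
\begin{equation}\label{Poisson}
\partial_tK_t=-\dx K_t,\qquad|\partial_tK_t|\leq K_t/t,\qquad|\partial_xK_t|\leq K_t/t,
\end{equation}
the two inequalities being obtained by differentiating $\ln K_t$.

\paragraph{Maximum principle}
The usual proof of the maximum principle only uses the sign of $\dx z$ at a contact point. Keeping its value allows for an additional integral term.

\begin{proposition}\label{PropMax}
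Let $z$ be bounded and continuous on $[t_0,t_1]\times\R$, of class $\CC^1$ in $t$ and $\CC^2$ in $x$. Let $b(t,x,y)$ be integrable in $y$, with
\begin{equation}\label{Dom}
0\leq b(t,x,y)\leq\frac1{\pi(x-y)^2}.
\end{equation}
Suppose that $z(t_0)\geq0$ and that, on $(t_0,t_1]\times\R$,
\begin{equation}\label{Super}
\partial_tz+\dx z+\int_\R b(t,x,y)z(t,y)\,\dd y+M|z|\geq0.
\end{equation}
Then $z\geq0$.
\end{proposition}

\begin{proof}
The function $\psi(x):=(1+x^2)^{1/4}\geq1$ is $\frac12$-H\"older continuous on $\R$ and has a bounded second derivative. Hence $\dx\psi$ is bounded, and we can pick $N>M+\sup\big|\dx\psi\big|$. For $\epsilon>0$, let $z_\epsilon:=z+\epsilon\ee^{Nt}\psi$. It suffices to show that $z_\epsilon>0$.

Otherwise, since $z_\epsilon$ is positive for $t=t_0$ and for large $|x|$, there is a first time $t>t_0$ at which $z_\epsilon(t)$ vanishes at some point $x$. Then $\partial_tz_\epsilon(t,x)\leq0$ and $z_\epsilon(t)\geq0$, so that \eqref{DefDx} and \eqref{Dom} give
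\[
-\dx z_\epsilon(t,x)=\int_\R\frac{z_\epsilon(t,y)}{\pi(x-y)^2}\,\dd y\geq\int_\R b\,z_\epsilon\,\dd y\geq\int_\R b\,z\,\dd y.
\]
Since $|z|=\epsilon\ee^{Nt}\psi$ at $(t,x)$, we deduce from \eqref{Super} that, at this point,
\[
0\geq\partial_tz_\epsilon+\dx z_\epsilon+\int_\R b\,z\,\dd y\geq\epsilon\ee^{Nt}\big((N-M)\psi+\dx\psi\big)>0,
\]
which is absurd.
\end{proof}

\section{Two estimates on the profile}\label{SecWave}

\begin{lemma}\label{LemWave}
Let $(\eta,c)$ be as in Theorem~\ref{Th}(iii). There are $A>0$ and $B>0$, depending only on $F$, $\eta$ and $\Delta_0$, such that, for all $x\in\R$, $\delta\in[0,\Delta]$ and $i\in\{-1,+1\}$,
\begin{align}
i\big[F'(\eta(x)+i\delta)-F'(\eta(x))\big]&\geq\big(\beta-A\eta'(x)\big)\delta,\label{FM}\\
\eta'(x)&\leq B(1+|x|)^{-2}.\label{Decay}
\end{align}
\end{lemma}

\begin{proof}
Choose $R>0$ such that $\eta(x)$ is within $\Delta'-\Delta$ of $\etal$ or $\etar$ when $|x|\geq R$. The left-hand side of \eqref{FM} is at least $\beta\delta$ if $|x|\geq R$, and at least $-M\delta$ in any case. Thus \eqref{FM} holds with $A:=(M+\beta)/\min_{[-R,R]}\eta'$.

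For $h\in(0,1]$, set $v_h:=(\eta(\cdot+h)-\eta)/h$. By \eqref{W},
\[
(\dx-c\partial_x)v_h(x)=-\frac1h\int_x^{x+h}F''(\eta)\eta'\leq-\beta v_h(x)\qquad\text{if }|x|\geq R+1.
\]
For $\tau:=(1+|c|)/\beta$, we have $(\dx-c\partial_x)K_\tau\geq-\beta K_\tau$ by \eqref{Poisson}. Since $\eta'$ is continuous, there is $C>0$, independent of $h$, such that $w:=v_h-CK_\tau$ is nonpositive on $[-R-1,R+1]$. Outside this interval, $(\dx-c\partial_x)w\leq-\beta w$. This rules out a positive global maximum of $w$, where we would have $\dx w\geq0$ and $w'=0$. As $w$ tends to $0$ at infinity, it follows that $w\leq0$. Letting $h\to0$ gives $\eta'\leq CK_\tau$, whence \eqref{Decay}.
\end{proof}

\section{Existence, uniqueness and regularity for the evolution equation}\label{SecExist}

We start from the Duhamel formula.

\begin{lemma}\label{LemLin}
Let $u_0\in\LL^\infty(\R)$ and $g\in\Esp$. The only function $u\in\Esp$ that satisfies \eqref{Weak} for all $T$ and $\phi$ is
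\begin{equation}\label{Duhamel}
u(t)=K_t*u_0+\int_0^tK_{t-s}*g(s)\,\dd s.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Poisson}, the derivative of $K_{t-s}*\phi(t)$ with respect to $t$ is $K_{t-s}*(\partial_t-\dx)\phi(t)$. Therefore
\[
\int_s^TK_{t-s}*(-\partial_t+\dx)\phi(t)\,\dd t=\phi(s).
\]
Since $K_t$ is even, Fubini's theorem then shows that \eqref{Duhamel} satisfies \eqref{Weak}.

Let $v$ be the difference of two solutions, extended by $0$ for $t<0$, and let $v_\epsilon$ be its mollification in $(t,x)$ at scale $\epsilon<1$. Taking translates of the mollifier as test functions shows that $\partial_tv_\epsilon+\dx v_\epsilon=0$ pointwise. Moreover $v_\epsilon(-1)=0$. Proposition~\ref{PropMax}, applied to $\pm v_\epsilon$ with $b=0$, gives $v_\epsilon=0$. Hence $v=0$.
\end{proof}

We also use the norms $\|\cdot\|_\alpha$ of the spaces $\Cb^\alpha(\R)$, which are the usual H\"older spaces when $\alpha\geq0$ is not an integer. They satisfy the classical interpolation inequality (\cite[Th.~A.5]{Hormander}, applied on intervals of fixed length)
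\begin{equation}\label{Interp}
\|v\|_{(1-\theta)\alpha+\theta\alpha'}\leq C\|v\|_\alpha^{1-\theta}\|v\|_{\alpha'}^\theta\qquad(0\leq\alpha<\alpha',\ 0<\theta<1).
\end{equation}

\begin{proof}[Proof of (i) and (ii) of Theorem~\ref{Th}]
Let $m\geq0$. Replacing $\phi$ by $\ee^{mt}\phi$ in \eqref{Weak} and applying Lemma~\ref{LemLin} to $\ee^{mt}u$, we see that $u\in\Esp$ is a weak solution to \eqref{Wd} if and only if $u=\Phi_m[u]$ almost everywhere, where
\[
\Phi_m[u](t):=\ee^{-mt}K_t*u_0+\int_0^t\ee^{-m(t-s)}K_{t-s}*\big(mu(s)-F'(u(s))\big)\,\dd s.
\]

\emph{Uniqueness.} Let $m>0$, and let $J$ be an interval on which $|F''|\leq m$. The map $v\mapsto mv-F'(v)$ is nondecreasing and $2m$-Lipschitz on $J$. Thus, on functions with values in $J$, the map $\Phi_m$ is $\frac12$-Lipschitz for the norm $\|\ee^{-3mt}u\|_{\LL^\infty((0,T)\times\R)}$, for any $T\leq+\infty$. Two weak solutions are bounded on $(0,T)\times\R$ when $T$ is finite, so they coincide there.

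\emph{Existence and (ii).} Take $J=I$, $m=M$ and $T=+\infty$. By \eqref{Bistable} and \eqref{Wells}, $F'(\min I)<0<F'(\max I)$. The nondecreasing map $v\mapsto v-F'(v)/M$ therefore sends $I$ into $I$. As $\ee^{-Mt}+\int_0^tM\ee^{-M(t-s)}\dd s=1$, the map $\Phi_M$ preserves the complete metric space of measurable functions with values in $I$. It has a fixed point $u$ there, which is a weak solution.

We identify $u$ with its representative $\Phi_0[u]$. This representative belongs to $\CC((0,+\infty),\Cb^0(\R))$, because $t\mapsto K_t$ is continuous from $(0,+\infty)$ to $\LL^1(\R)$. In particular, (ii) holds at every point.

\emph{Regularity.} By \eqref{Poisson}, $\|K_t*v\|_\alpha\leq\|v\|_\alpha$ and $\|K_t*v\|_{\alpha+1}\leq C(1+1/t)\|v\|_\alpha$. Hence, by \eqref{Interp},
\begin{equation}\label{Smooth}
\|K_t*v\|_{\alpha+3/4}\leq C(1+t^{-3/4})\|v\|_\alpha.
\end{equation}
Fix $\tau>0$. For $t>\tau$, the semigroup property gives
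\begin{equation}\label{Restart}
u(t)=K_\tau*u(t-\tau)-\int_0^\tau K_s*F'(u(t-s))\,\dd s.
\end{equation}
Let $\alpha\in\{0,\frac34,\frac32\}$, and suppose that $\|u(t)\|_\alpha$ is bounded for $t>T$. Then so is $\|F'(u(t))\|_\alpha$, since $F'\in\CC^2(\R)$. By \eqref{Smooth} and \eqref{Restart}, $\|u(t)\|_{\alpha+3/4}$ is bounded for $t>T+\tau$. Starting from (ii), we obtain in three steps that $\|u(t)\|_{9/4}$ is bounded for $t>3\tau$.

As $\tau$ is arbitrary, \eqref{Interp} upgrades the continuity of $t\mapsto u(t)$ from $\Cb^0(\R)$ to $\Cb^2(\R)$. Therefore $-\dx u-F'(u)$ belongs to $\CC((0,+\infty),\Cb^0(\R))$. By \eqref{Weak}, this function is the distributional time derivative of $u$. This proves \eqref{Reg}, and shows that \eqref{Wd} holds pointwise for $t>0$.
\end{proof}

\section{Convergence to the solution of the Weertman equation}\label{SecConv}

From now on, the hypotheses of Theorem~\ref{Th}(iii) are in force.

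\paragraph{Initial trapping}
Fix $t_0>0$ with $t_0\max_I|F'|<\Delta-\Delta_0$. Since $u=\Phi_0[u]$, we have $|u(t_0)-K_{t_0}*u_0|<\Delta-\Delta_0$. By Fatou's lemma, $K_{t_0}*u_0$ inherits \eqref{Front} from $u_0$. Hence there is $a>0$ such that
\[
u(t_0,x)\leq\etal+\Delta\quad\text{for }x\leq-a,\qquad u(t_0,x)\geq\etar-\Delta\quad\text{for }x\geq a.
\]
Choose $l_0>0$ so large that $\eta(l_0-a)+\Delta\geq\max I$ and $\eta(a-l_0)-\Delta\leq\min I$. Then, by (ii),
\begin{equation}\label{Init}
\eta(x-l_0)-\Delta\leq u(t_0,x)\leq\eta(x+l_0)+\Delta\qquad\text{for all }x\in\R.
\end{equation}
As $u$ and $\eta$ are bounded, moving the origin of time to $t_0$ only affects $K$ and $\xi$ in \eqref{Cv}. We may thus assume that $u$ is a classical solution on $[0,+\infty)$, and that \eqref{Init} holds with $t_0=0$.

\paragraph{The barriers}
Set $\mu:=\eta(1)-\eta(-1)>0$ and $\delta(t):=\Delta\ee^{-\beta t}$. We define the half-width $l(t)$, the gain $k(t)$ and the center $X(t)$ by $l(0)=l_0$, $X(0)=0$ and
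\begin{align}
\dot l&=A\delta-\mu kl,\qquad k:=\frac1{\pi B(1+2l)^2},\label{Eql}\\
\dot X&=c-k\int_{|y|<1+l}\big(u(t,X+y)-\eta(y)\big)\,\dd y.\label{EqX}
\end{align}
In \eqref{Eql}, we have $\dot l>0$ if $l=0$, and $\dot l\leq A\delta$ if $l\geq0$. So $l$ is defined for all $t\geq0$, and
\begin{equation}\label{Boundl}
0<l\leq L:=l_0+A\Delta/\beta.
\end{equation}
The right-hand side of \eqref{EqX} is continuous in $(t,X)$, and Lipschitz in $X$ with constant $2k\sup|u|$. So $X$ is also defined for all $t\geq0$.

\begin{proposition}\label{PropTrap}
For all $t\geq0$ and $x\in\R$,
\begin{equation}\label{Trap}
\eta\big(x-X(t)-l(t)\big)-\delta(t)\leq u(t,x)\leq\eta\big(x-X(t)+l(t)\big)+\delta(t).
\end{equation}
\end{proposition}

\begin{proof}
Fix $i\in\{-1,+1\}$, and set
\[
\zeta:=x-X+il,\qquad z:=i\big(\eta(\zeta)-u\big)+\delta.
\]
We must show that $z\geq0$. This holds at $t=0$ by \eqref{Init}. By \eqref{W} and \eqref{Wd},
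\begin{equation}\label{Eqz}
\partial_tz+\dx z=\big[\dot l+i(c-\dot X)\big]\eta'(\zeta)+i\big[F'(u)-F'(\eta(\zeta))\big]-\beta\delta.
\end{equation}
We bound the right-hand side from below by inserting $u=\eta(\zeta)+i\delta-iz$. First, $u$ and $\eta(\zeta)+i\delta$ both lie in $[\etal-\Delta,\etar+\Delta]$, so \eqref{FM} gives
\begin{equation}\label{Reaction}
i\big[F'(u)-F'(\eta(\zeta))\big]-\beta\delta\geq-A\delta\eta'(\zeta)-M|z|.
\end{equation}
Second, \eqref{EqX} gives
\begin{align}
i(c-\dot X)&=k\int_{|y|<1+l}\Big(i\big[\eta(y+il)-\eta(y)\big]+\delta-z(t,X+y)\Big)\,\dd y\nonumber\\
&\geq\mu kl-k\int_{|y-X|<1+l}z(t,y)\,\dd y,\label{Feedback}
\end{align}
where we used $\delta>0$ and
\[
\int_{|y|<1+l}i\big[\eta(y+il)-\eta(y)\big]\,\dd y=\int_0^l\!\int_{|y|<1+l}\eta'(y+is)\,\dd y\,\dd s\geq l\int_{-1}^1\eta'=\mu l.
\]
Combining \eqref{Eqz}, \eqref{Reaction}, \eqref{Feedback} and \eqref{Eql}, we obtain
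\[
\partial_tz+\dx z+k\eta'(\zeta)\int_{|y-X|<1+l}z(t,y)\,\dd y+M|z|\geq\big(\dot l+\mu kl-A\delta\big)\eta'(\zeta)=0.
\]
This is \eqref{Super} with $b(t,x,y):=k\eta'(\zeta)\mathbf{1}_{\{|y-X|<1+l\}}$.

It remains to check \eqref{Dom}. If $|y-X|<1+l$, then
\[
|x-y|\leq|\zeta|+1+2l\leq(1+2l)(1+|\zeta|),
\]
so that, by \eqref{Decay} and the definition of $k$,
\[
0<k\eta'(\zeta)\leq\frac1{\pi(1+2l)^2(1+|\zeta|)^2}\leq\frac1{\pi(x-y)^2}.
\]
Proposition~\ref{PropMax} thus applies on every bounded time interval, and $z\geq0$.
\end{proof}

\begin{proof}[Proof of (iii) of Theorem~\ref{Th}]
Set
\[
\gamma:=\frac{\mu}{\pi B}\qquad\text{and}\qquad\kappa:=\frac12\min(\beta,\gamma).
\]
These constants depend only on $F$, $\eta$ and $\Delta_0$. Below, $C$ denotes constants that may also depend on $u_0$.

Equation \eqref{Eql} reads $\dot l=A\Delta\ee^{-\beta t}-\gamma(1+2l)^{-2}l$. By \eqref{Boundl}, the damping coefficient $\gamma(1+2l)^{-2}$ is bounded below by a positive constant, so $l(t)\to0$. This coefficient therefore exceeds $\kappa$ for large $t$, and then $\frac{\dd}{\dd t}(\ee^{\kappa t}l)\leq A\Delta\ee^{-\kappa t}$. Hence $l(t)\leq C\ee^{-\kappa t}$ for all $t\geq0$. Since $\eta'\leq B$, Proposition~\ref{PropTrap} yields
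\begin{equation}\label{Orbital}
\|u(t)-\eta(\cdot-X(t))\|_{\LL^\infty(\R)}\leq Bl(t)+\delta(t)\leq C\ee^{-\kappa t}.
\end{equation}
Inserting \eqref{Orbital} in \eqref{EqX} gives $|\dot X-c|\leq C\ee^{-\kappa t}$. Thus $ct-X(t)$ has a limit $\xi$, and $|ct-X(t)-\xi|\leq C\ee^{-\kappa t}$. Together with \eqref{Orbital} and $\eta'\leq B$, this proves \eqref{Cv}.
\end{proof}

\end{document}
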